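\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\UU}{\widetilde{\mathcal{U}}}
\newcommand{\G}{\Gamma}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\iy}{\mathsf{i}}
\newcommand{\J}{\mathsf{J}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short construction of natural models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Awodey's theorem that a closed, stable,
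factorizing class of maps determines a natural model of type theory with
extensional $\Sigma$ and $\Pi$ and intensional $\Id$. Two elementary lemmas
on presheaves yield sums and products together. The eliminator for identity
types is then obtained by lifting the reflexivity map itself against a type
that quantifies over motives. No anodyne map is ever pulled back, so the
stability of path objects, on which the earlier proofs depend, is not needed.
\end{abstract}

\noindent In the homotopical semantics of type theory, types are fibrations
and identity types are path objects. The syntax requires every operation to
commute strictly with substitution, while pullbacks are determined only up to
isomorphism, and path objects and diagonal fillers not even up to that. Awodey
\cite[Theorem 32]{A} showed that a suitable class of fibrations nevertheless
always gives a strict model. His argument adapts the local universes of
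Lumsdaine and Warren \cite{LW}, a method that Bocquet \cite{B} later recast
in terms of coproducts of representable presheaves.

Each of these routes reaches identity types in two stages. One must first know
that a path object keeps its lifting property under change of base. One then
changes base to a generic elimination problem, solves it there, and
specializes the solution.

The proof below uses the same model but omits the first stage. We put the data
of the elimination problem under a $\Pi$, instead of into the context. The
eliminator is then a diagonal filler for the original anodyne map, extending
the term $\lambda C.\lambda c.\,c(x)$. Moreover, every construction takes
place in presheaves, so pairing and abstraction need not be built by hand and
there are no substitution laws to verify.

The first section fixes the definitions. The second contains the whole proof,
which relies only on basic facts about presheaves. The third, which the proof
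does not use, shows that the hypothesis on dependent products cannot be
weakened.

\section{Natural models and type constructors}

Let $\C$ be a small category with a terminal object, identified with the
representables in its category of presheaves $\Chat$. A \emph{family} over a
presheaf $X$ is a map $A\to X$, also written $A(x)$ for $x:X$. Substitution is
pullback, $\sum$ is composition, and $\prod$ is right adjoint to pullback,
with transposition written as $\lambda$ and the counit as application.
Exponentials of families are written $B^A$ or $A\Rightarrow B$. This notation
only abbreviates the locally cartesian closed structure of $\Chat$; families
matter only up to isomorphism, and no coherence theorem is presupposed.

We use three standard facts. The embedding $\C\to\Chat$ is full and faithful
and preserves limits. Sums and products of families commute with pullback, up
to canonical isomorphism. Finally, coproducts are computed pointwise. Hence a
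map from a representable to $\coprod_i X_i$ factors uniquely through exactly
one summand, and families over $\coprod_i X_i$, as well as maps between them,
may be specified separately over each $X_i$.

\begin{definition}
A \emph{natural model} on $\C$ is a map $p:\UU\to\U$ in $\Chat$ that is
\emph{representable}: for each $\G\in\C$ and $A:\G\to\U$, it has a chosen
pullback $p_A:\G.A\to\G$ lying in $\C$.
\end{definition}

The maps $A:\G\to\U$ are the \emph{types} in context $\G$, their lifts through
$p$ are the \emph{terms}, and substitution is precomposition. The universal
property of $\G.A$ is then Dybjer's axiom of context comprehension, so these
data form a category with families \cite{Dy}. When $p$ is regarded as a
family, we write it as $[A]$ for $A:\U$. Put
\[
\U_2\ =\ \sum_{A:\U}\U^{[A]}.
\]

\begin{definition}\label{def:formers}
A natural model \emph{models extensional sums and products} if there are maps
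$\Sigma,\Pi:\U_2\to\U$ and isomorphisms of families over $(A,B):\U_2$,
\begin{equation}\label{eq:sumprod}
\sum_{x:[A]}[B(x)]\ \cong\ [\Sigma(A,B)],
\qquad
\prod_{x:[A]}[B(x)]\ \cong\ [\Pi(A,B)].
\end{equation}
It \emph{models intensional identity types} if it has the following structure.
\begin{enumerate}
\item There are maps $\Id:\UU\times_\U\UU\to\U$ and $\iy:\UU\to\UU$ with
$p\circ\iy=\Id\circ\delta$, where $\delta$ is the diagonal. We write
\[
I(A)=\sum_{x,y:[A]}[\Id(x,y)],\qquad \rho(x)=(x,x,\iy(x)):I(A).
\]
\item Over the presheaf of triples
\begin{equation}\label{eq:triples}
A:\U,\qquad C:\U^{I(A)},\qquad c:\prod_{x:[A]}[C(\rho x)]
\end{equation}
there is a section $\J(A,C,c):\prod_{w:I(A)}[C(w)]$ such that
\[
\J(A,C,c)(\rho x)=c(x).
\]
\end{enumerate}
The variable $C$ is called the \emph{motive}.
\end{definition}

These are the conditions of \cite[Propositions 8, 12 and 20]{A}, written with
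variables. The isomorphisms \eqref{eq:sumprod} are the two pullback squares
required there. The triples \eqref{eq:triples} form the pullback
$\U^{I(A)}\times_{\U^{[A]}}\UU^{[A]}$ over $\U$, and $\J$ is a section of the
comparison map from $\UU^{I(A)}$, that is, a left-lifting structure for $\rho$
with respect to $p$.

The usual rules are read off by mapping in from a context. A map $\G\to\U_2$
is a type $A$ over $\G$ together with a type $B$ over $\G.A$. By
\eqref{eq:sumprod}, terms of $\Sigma(A,B)$ correspond to pairs of terms $a:A$
and $b:B[a]$, and terms of $\Pi(A,B)$ correspond to terms of $B$. The two
directions of each bijection give introduction and elimination, and the
$\beta$ and $\eta$ rules say that they are inverse. Likewise, a map from $\G$
to \eqref{eq:triples} is a type $A$, a type $C$ over $\G.A.A.\Id_A$, and a
term $c$ of $C\rho$; composing with $\J$ gives a term of $C$ that restricts
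to $c$. All of these operations are given by postcomposition with fixed maps,
so they commute strictly with substitution.

\section{Constructing the model}

\begin{definition}\label{def:class}
A class $\D$ of maps in $\C$ is \emph{stable} if pullbacks of its members
along arbitrary maps exist, and all such pullbacks lie in $\D$. A stable class
is \emph{closed} if:
\begin{enumerate}
\item[(a)] every map $V\to1$ is in $\D$;
\item[(b)] $\D$ is closed under composition;
\item[(c)] for $d:A\to\G$ and $e:B\to A$ in $\D$, the right adjoint to
pullback along $d$ is defined at $e$, with value in $\D$. That is, there is a
map $d_*e:P\to\G$ in $\D$ with
\[
\mathrm{Hom}_\G(X,P)\ \cong\ \mathrm{Hom}_A(X\times_\G A,B)
\]
naturally in $X\in\C/\G$.
\end{enumerate}
A map is \emph{anodyne} if it has the left lifting property against $\D$. The
class is \emph{factorizing} if every map is an anodyne map followed by a map
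in $\D$.
\end{definition}

Condition (c) states the right adjoint of \cite[Definition 27]{A} in the form
in which that paper uses it. Section~\ref{sec:closure} discusses the wording,
and shows that (c) is implied by the conclusion of the theorem.

For the rest of this section, $\D$ is stable and closed. A family $A\to X$ in
$\Chat$ is a \emph{$\D$-family} if its pullback along every map $\G\to X$ with
$\G\in\C$ is isomorphic over $\G$ to a map in $\D$.

\begin{lemma}\label{lem:families}
\leavevmode
\begin{enumerate}
\item Up to isomorphism, the $\D$-families with representable base are exactly
the maps in $\D$. In particular, their domains are representable.
\item The $\D$-families are closed under substitution, $\sum$ and $\prod$, and
include the constant families $X\times V\to X$ for $V\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Maps in $\D$ are $\D$-families by stability. For the converse, pull back
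along the identity.

(2) Closure under substitution is immediate, and constant families are
substitution instances of $V\to1$, which is in $\D$ by (a). Let $B\to A$ and
$A\to X$ be $\D$-families. Since $\sum$ and $\prod$ commute with pullback, we
may assume that $X$ is representable. By (1), applied twice, $A\to X$ and
$B\to A$ are then maps $d$ and $e$ in $\D$. The sum is $d\circ e$, which is in
$\D$ by (b), and (c) says precisely that the product is represented by $d_*e$.
\end{proof}

Write each $d\in\D$ as $d:E_d\to V_d$. The model is the coproduct in $\Chat$
of all these maps,
\[
\pi\ :\ \UU=\coprod_{d\in\D}E_d\ \longrightarrow\ \coprod_{d\in\D}V_d=\U .
\]
This is the map called $\pi:\D_1\to\D_0$ in \cite{A}. Its restriction to the
summand $V_d$ is $d$, so $[v]$ is $E_d(v)$ for $v:V_d$.

\begin{lemma}\label{lem:universe}
\leavevmode
\begin{enumerate}
\item The map $\pi$ is a $\D$-family, and hence a natural model.
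\item Every $\D$-family over a coproduct of representables is a pullback
of~$\pi$.
\item For any $\D$-family $A\to X$, the canonical map
$\coprod_{e\in\D}V_e^{A}\to\U^{A}$ of families over $X$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A map $\G\to\U$ factors through some $V_d$, so the pullback of $\pi$ along
it is a pullback of $d$.

(2) Over each summand of the base, the family is isomorphic to some $d\in\D$.
That summand is then $V_d$, and we map it to $\U$ by the $d$-th injection.

(3) An element of $\U^A$ over $\G\to X$ is a map $\G\times_XA\to\U$. Its
domain is representable, so it factors uniquely through exactly one $V_e$.
\end{proof}

\subsection{Sums and products}

\begin{proposition}\label{prop:sumprod}
The natural model $\pi$ models extensional sums and products.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:universe}(3),
\begin{equation}\label{eq:U2}
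\U_2\ \cong\ \coprod_{d\in\D}\ \sum_{v:V_d}\U^{E_d(v)}
\ \cong\ \coprod_{d,e\in\D}\ \sum_{v:V_d}V_e^{E_d(v)} .
\end{equation}
By Lemma~\ref{lem:families}, each summand on the right is the domain of a
$\D$-family over $V_d$, and so is representable. By the same lemma,
$\sum_{x:[A]}[B(x)]$ and $\prod_{x:[A]}[B(x)]$ are $\D$-families over $\U_2$,
since $\pi$ is a $\D$-family. Both are therefore pullbacks of $\pi$, by
Lemma~\ref{lem:universe}(2). This is \eqref{eq:sumprod}.
\end{proof}

\subsection{Identity types}

\begin{proposition}\label{prop:id}
If $\D$ is also factorizing, then $\pi$ models intensional identity types.
\end{proposition}

\begin{proof}
For each $d\in\D$, factor its diagonal as
\[
\xymatrix{E_d\ar[r]^{r_d} & I_d\ar[r]^-{k_d} & E_d\times_{V_d}E_d}
\]
with $r_d$ anodyne and $k_d\in\D$. Then $k_d$ is itself a summand of $\pi$. On
the $d$-th summands of $\UU\times_\U\UU=\coprod_d E_d\times_{V_d}E_d$ and of
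$\UU$, define
\[
\Id\ :\ E_d\times_{V_d}E_d=V_{k_d}\hookrightarrow\U,
\qquad
\iy\ :\ E_d\xrightarrow{\ r_d\ }I_d=E_{k_d}\hookrightarrow\UU .
\]
We have $\pi\circ\iy=\Id\circ\delta$, because $k_d\circ r_d$ is the diagonal.
Over $V_d$, the family $I(A)$ is $I_d\to V_d$, a composite of maps in $\D$,
and $\rho$ is $r_d$.

By Lemma~\ref{lem:universe}(3), the presheaf of triples \eqref{eq:triples} is
the coproduct, over $d,e\in\D$, of the presheaves of triples
\[
v:V_d,\qquad C:V_e^{I_d(v)},\qquad c:\prod_{x:E_d(v)}E_e(C(r_dx)).
\]
So we may fix $d$ and $e$ in defining $\J$. For $v:V_d$ and $w:I_d(v)$, put
\begin{equation}\label{eq:T}
T(v,w)\ =\ \prod_{C:V_e^{I_d(v)}}
\Bigl(\Bigl(\prod_{x:E_d(v)}E_e(C(r_dx))\Bigr)\Rightarrow E_e(C(w))\Bigr).
\end{equation}
This family is built by substitution and $\prod$ from the $\D$-families $E_d$,
$I_d$, $E_e$ and the constant family $V_e$, and its base $I_d$ is
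representable. By Lemma~\ref{lem:families}, it is a map $T\to I_d$ in $\D$.
The term
\[
s(v,x)\ =\ \lambda C.\lambda c.\,c(x)\ :\ T(v,r_dx)
\]
gives a commutative square in $\C$, which has a filler $j$ because $r_d$ is
anodyne:
\[
\xymatrix@=3em{
E_d\ar[d]_{r_d}\ar[r]^{s} & T\ar[d]\\
I_d\ar@{=}[r]\ar@{.>}[ur]^{j} & I_d .}
\]
Define $\J(v,C,c)=\lambda w.\,j(v,w)(C)(c)$. By the lower triangle its value
at $w$ lies in $E_e(C(w))$, and by the upper triangle
\[
\J(v,C,c)(r_dx)\ =\ s(v,x)(C)(c)\ =\ c(x). \qedhere
\]
\end{proof}

\subsection{The main result}

Lemma~\ref{lem:universe}(1) and Propositions~\ref{prop:sumprod}
and~\ref{prop:id} together prove the following.

\begin{theorem}[{\cite[Theorem 32]{A}}]\label{thm:main}
For every closed, stable, factorizing class $\D$ in $\C$, the map
$\pi=\coprod_{d\in\D}d$ is a representable natural transformation that models
extensional sums, extensional products and intensional identity types.
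\end{theorem}

\begin{corollary}[{\cite[Corollary 33]{A}}]\label{cor:cwf}
Under the same hypotheses, $\C$ is the category of contexts of a category with
families having these three constructors. Its category of types over $\G$ is
equivalent to the full subcategory $\D(\G)\subseteq\C/\G$ of $\D$-maps, and
terms correspond to sections.
\end{corollary}

\begin{proof}
Take the category with families given by $\pi$. A morphism of types is a map
$\G.A\to\G.B$ over $\G$, so $A\mapsto p_A$ is full and faithful. It takes
values in $\D(\G)$ and is essentially surjective, by
Lemma~\ref{lem:universe}(1) and (2). Lifts of $A$ through $\pi$ are the same
as sections of the pullback $p_A$.
\end{proof}

\begin{remark}
The stability of path objects now comes out as a consequence. For any
$\G\to V_d$, a lifting problem for $\G\times_{V_d}r_d$ against some $e\in\D$
is a map from $\G$ to the $(d,e)$-summand of \eqref{eq:triples}, and $\J$
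solves it. Thus $\G\times_{V_d}r_d$ is anodyne. In \cite{A} this has to be
established beforehand (Lemma 29), using the Frobenius property and a
cancellation law for anodyne maps. In the coherence theorems of \cite{LW} and
\cite{B} it is the hypothesis of weak stability, which must be verified before
they yield Corollary~\ref{cor:cwf}. Those theorems do, of course, apply more
widely than the present argument, which depends on having $\Pi$.
\end{remark}

\begin{remark}
The model and most of the ingredients are known. The map $\pi$ is Awodey's
presentation of Giraud's left adjoint splitting, whose use for coherence is
due to Lumsdaine and Warren \cite{LW}; the summands in \eqref{eq:U2} are their
local universes. Bocquet \cite{B} observed that the method works because the
premises of each rule form a coproduct of representables. Obtaining a
constructor by classifying its generic instance is Voevodsky's technique
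\cite{KL} (see also \cite[Section 5]{HX}), and Proposition~\ref{prop:sumprod}
simply combines these two ideas.

Quantification over motives, as in \eqref{eq:T}, is the device by which based
path induction is derived from path induction using a universe
\cite[\S1.12.2]{HoTT}. It is also akin to the usual deduction of the Frobenius
property from $\Pi$ (cf.~\cite{GG}), and our square is an adjoint transpose of
the generic lifting problem in \cite{A}. The contribution here is to apply the
device with $V_e$ in the role of the universe, so that it gives the strictly
stable eliminator directly from the factorization.
\end{remark}

\section{The closure condition}\label{sec:closure}

In \cite[Definition 27]{A}, the third closure condition asks that each
$d^*:\D(\G)\to\D(A)$ have a right adjoint, and that the inclusion
$\D(\G)\to\C/\G$ preserve exponentials. The proofs there use the adjunction
against arbitrary objects of $\C/\G$: this happens in the Beck--Chevalley
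condition of Proposition 28, and again in the transposition of Lemma 29. That
is our condition (c), which is also the standard one for $\pi$-clans
\cite{J,HX}. One might instead read the definition as requiring the adjunction
only against objects of $\D(\G)$. No further case of the theorem can be gained
in this way.

\begin{proposition}\label{prop:necessary}
Let $\D$ be stable. Suppose that some natural model on $\C$ models extensional
products, and that its maps $p_A$ are, up to isomorphism, exactly the maps in
$\D$. Then $\D$ satisfies \textup{(c)}.
\end{proposition}

\begin{proof}
We may assume that $d=p_A$ and $e=p_B$ for some $(A,B):\G\to\U_2$. Pulling
\eqref{eq:sumprod} back along this map shows that $p_{\Pi(A,B)}\in\D$ is the
product of $e$ along $d$ in $\Chat$. It therefore has the required universal
property.
\end{proof}

In fact, the narrower reading would make Theorem~\ref{thm:main} and
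Corollary~\ref{cor:cwf} false.

\begin{example}
Let $\mathcal S$ be a skeleton of the topos of finite sets with an involution,
and let $\C$ be the full subcategory of objects that are empty or have a fixed
point. Call a map \emph{covering} if it is surjective on fixed points, and let
$\D$ consist of the maps in $\C$ that are covering or have empty domain.
Covering maps are closed under pullback and composition in $\mathcal S$, and a
covering map with codomain in $\C$ has its domain in $\C$. It follows that
$\D$ is stable and satisfies (a) and (b).

The class is factorizing. A map $X\to Y$ with $X$ empty is already in $\D$.
Otherwise, factor it through $X+Y^{\mathrm{fix}}$, where $Y^{\mathrm{fix}}$ is
the set of fixed points. The inclusion of $X$ is anodyne, since in any lifting
problem the $\D$-map has nonempty domain and so is covering.

Each $d^*:\D(\G)\to\D(A)$ has a right adjoint. Given $e\in\D(A)$, let $P\to\G$
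be its product along $d$ in $\mathcal S$. If this map is covering, it is the
required value. If not, no nonempty object of $\D(\G)$ maps to $P$ over $\G$,
and the required value is $\emptyset\to\G$.

The inclusion $\D(\G)\to\C/\G$ preserves exponentials. Let $A,B\in\D(\G)$. If
$A$ is empty or $B$ is covering, then the exponential $B^A$ in $\mathcal S/\G$
is covering, in the second case because of the constant maps. Otherwise $A$ is
covering and $B$ is empty. Then $X\times_\G A$ is nonempty for every nonempty
$X\in\C/\G$, so the exponential in $\C/\G$ is $\emptyset$. In each case the
exponential in $\C/\G$ exists and lies in $\D(\G)$.

However, (c) fails. Let $F$ be the free orbit, let $d:1+(1+F)\to1+1$ be the
sum of the two maps to $1$, and let $e:1+1\to1+(1+F)$ be the inclusion of the
fixed points. Both are covering. The map $e$ has an equivariant section over
the first fibre of $d$, but none over the second. A map $d_*e$ as in (c) would
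thus have a fixed point over the first point of $1+1$ and none over the
second, so it could not lie in $\D$. By Proposition~\ref{prop:necessary}, no
natural model whose types are the maps in $\D$ has extensional products.
\end{example}

\begin{thebibliography}{9}

\bibitem{A}
S.~Awodey.
Natural models of homotopy type theory.
\emph{Mathematical Structures in Computer Science} 28(2):241--286, 2018.
arXiv:1406.3219. Statement numbers refer to the arXiv version.

\bibitem{B}
R.~Bocquet.
Strictification of weakly stable type-theoretic structures using generic
contexts.
In \emph{TYPES 2021}, LIPIcs 239, 2022. arXiv:2111.10862.

\bibitem{Dy}
P.~Dybjer.
Internal type theory.
In \emph{TYPES 1995}, LNCS 1158, pages 120--134. Springer, 1996.

\bibitem{GG}
N.~Gambino and R.~Garner.
The identity type weak factorisation system.
\emph{Theoretical Computer Science} 409(1):94--109, 2008.

\bibitem{HX}
J.~Hua and Y.~Xu.
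Polynomial functors in $\pi$-clans for the semantics of type theory.
arXiv:2602.05689, 2026.

\bibitem{J}
A.~Joyal.
Notes on clans and tribes.
arXiv:1710.10238, 2017.

\bibitem{KL}
K.~Kapulkin and P.~LeF.~Lumsdaine.
The simplicial model of Univalent Foundations (after Voevodsky).
\emph{Journal of the European Mathematical Society} 23(6):2071--2126, 2021.

\bibitem{LW}
P.~LeF.~Lumsdaine and M.~A.~Warren.
The local universes model: an overlooked coherence construction for dependent
type theories.
\emph{ACM Transactions on Computational Logic} 16(3), 2015. arXiv:1411.1736.

\bibitem{HoTT}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
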